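\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\close}{\mathrm{close}}
\newcommand{\blank}{\mathrm{blank}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}

\begin{document}

\title{Hyperbolic Groups, Local Rules, and Space-Filling Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study when local rules can force a path to fill a group. Barbieri and Bitar call a group finitary space-filling if it has a subshift of finite type in which every configuration draws paths that cover arbitrarily large balls at a uniform rate. The model is Kari's Hilbert curve tiling of $\Z^2$. They showed that groups quasi-isometric to real hyperbolic spaces have effective subshifts with this property. We prove that every one-ended hyperbolic group has such a subshift of finite type, and that the paths can be taken to be the orbits of a translation-like action of $\Z$. It follows that a hyperbolic group is finitary space-filling if and only if it has finitely many ends. The proof organizes the group into layers which are trees, runs an aperiodic Turing machine across the layers, and uses the machine to rewire them into a forest whose depth-first tour fills the group.
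\end{abstract}
\maketitle

\section{Introduction} \label{SEC INTRO}

This paper concerns paths which fill a finitely generated group, and the question of whether such paths can be forced by local rules. The first example is due to Kari \cite{K}, who built a set of tiles that draws Hilbert curves in $\Z^2$ and used it to prove that reversibility of cellular automata is undecidable. On a general group, filling paths exist for geometric reasons. Seward \cite{S} proved that an infinite finitely generated group with at most two ends has a Cayley graph with a bi-infinite Hamiltonian path. Such a path is built by global choices, and Barbieri and Bitar \cite{BB} showed that Hamiltonian paths cannot make up a subshift unless the group is virtually cyclic. They introduced the following property, which retains the main feature of Kari's tiles.

\begin{defn}[Barbieri--Bitar, \cite{BB}]
Let $G$ be a finitely generated group and let $X$ be a non-empty $G$-subshift. For a continuous map $R \colon X \to G$ and $x \in X$, define $R_x \colon G \to G$ by $R_x(g) = g R(g^{-1} x)$. The subshift $X$ is \emph{space-filling} if $R$ can be chosen so that for every finite $F \subseteq G$ there is $n$ such that, for all $x \in X$, the set $\{R_x^i(1_G) : 0 \leq i \leq n\}$ contains a left translate of $F$.

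The group $G$ is \emph{space-filling} if it has a space-filling subshift. It is \emph{finitary space-filling} if it has a space-filling subshift of finite type.
\end{defn}

The following facts are established in \cite{BB}.
\begin{enumerate}
\item[(1)] Groups with infinitely many ends are not space-filling.
\item[(2)] Finitely generated virtually abelian groups are finitary space-filling.
\item[(3)] Groups quasi-isometric to a real hyperbolic space $\mathbb{H}^d$ have effective space-filling subshifts.
\end{enumerate}
Barbieri and Bitar also announce a self-simulation theorem of Barbieri, Sablik and Salo which will upgrade (3) to finite type when $d \geq 3$. These results do not decide whether surface groups are finitary space-filling, nor whether a general one-ended hyperbolic group is space-filling at all. We settle both questions.

\begin{thm} \label{MAIN}
Let $G$ be a one-ended hyperbolic group. Then there are a non-empty subshift of finite type $X$ on $G$ and a continuous map $R \colon X \to G$ such that:
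\begin{enumerate}
\item[\rm (i)] for every $x \in X$, the map $R_x$ is a bijection of $G$ with no finite orbit;
\item[\rm (ii)] for every $r$ there is $n$ such that, for all $x \in X$ and $g \in G$, the set $\{R_x^i(g) : 0 \leq i \leq n\}$ contains a ball of radius $r$.
\end{enumerate}
\end{thm}

Since $R$ has finite image, clause (i) says that every configuration encodes a translation-like action of $\Z$ in the sense of Whyte \cite{W}, that is, a free action by maps of bounded displacement. Combined with (1) and (2), the theorem gives a complete classification among hyperbolic groups.

\begin{cor} \label{CLASS}
For a hyperbolic group $G$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $G$ has finitely many ends;
\item[\rm (ii)] $G$ is space-filling;
\item[\rm (iii)] $G$ is finitary space-filling.
\end{enumerate}
\end{cor}

Local rules therefore come as close to forcing a Hamiltonian path as one can ask. Although some configurations must have several orbits, the generic ones have only one.

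\begin{cor} \label{GENERIC}
Let $G$, $X$ and $R$ be as in Theorem \ref{MAIN}, and let $Y \subseteq X$ be a minimal subshift. Then $R_x$ has a single orbit for all $x$ in a dense $G_\delta$ subset of $Y$.
\end{cor}

Apart from \cite{BB}, the closest earlier result is due to Margenstern \cite{M}, who carried Kari's construction over to the heptagonal tiling of the hyperbolic plane. His argument relies on planarity. Subshifts of finite type on general hyperbolic groups have been built from horofunctions by Coornaert--Papadopoulos \cite{CP}, by Cohen--Goodman-Strauss--Rieck \cite{CGR} to obtain strong aperiodicity, and by Bartholdi \cite{Ba} to obtain undecidability of the domino problem. We also use a height function, but the structure we place on its level sets is different.

The main difficulty is compactness. A path which covers a large region row by row, or branch by branch, has limits which run along a single line and cover nothing. The filling must therefore take place at all scales at once, and this hierarchy must itself be forced. We obtain it from a Turing machine which performs one step on each level. The machine is the SMART machine of Cassaigne, Ollinger and Torres-Avil\'es \cite{COT}, whose recursive behavior goes back to Hooper \cite{Ho}. Its memory is kept in nested regions, in which the inner regions shield the outer ones as in the tilings of Robinson \cite{R} and Margenstern \cite{M}. The resulting tour passes over each group element a bounded number of times. We remove the repetitions with the matching argument of Seward \cite[Theorem 3.3]{S}.

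We point out that Barbieri and Bitar also define a stronger notion, \emph{locally space-filling}, in which the rules are checked only along the path. We do not prove that hyperbolic groups have this property (see Problem \ref{PROB LOCAL}).

The sections are arranged as follows. Section \ref{SEC PRELIM} fixes conventions and lists the facts we quote. In Section \ref{SEC SCAF} we define a layered structure, called a scaffold, and show that every one-ended hyperbolic group carries one. In Section \ref{SEC MACH} we analyze the machine and run it on a scaffold. In Section \ref{SEC PATH} we construct the paths and prove Theorem \ref{MAIN} and its corollaries.

\section{Preliminaries} \label{SEC PRELIM}

Throughout, $G$ is a one-ended hyperbolic group with a left-invariant word metric $d$. We write $|g| = d(1_G, g)$, and $B(r)$ for the closed ball of radius $r$ about $1_G$. For a finite alphabet $\mathcal{A}$, the group acts on $\mathcal{A}^G$ by $(gx)(g') = x(g^{-1} g')$. A \emph{subshift} is a closed invariant subset. It is \emph{of finite type} if it is defined by finitely many forbidden patterns.

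We describe subshifts of finite type in the following language. A structure consists of a set of \emph{nodes}, where each node $v$ has a \emph{position} $\bar v \in G$ and each position is used a bounded number of times. The nodes carry labels from finite sets, and there are finitely many maps and relations linking nodes whose positions are a bounded distance apart. After numbering the nodes at each position, such a structure is a configuration over a finite alphabet. A condition is \emph{local} if it can be verified in balls of a fixed radius, and finitely many local conditions define a subshift of finite type. The numbering, together with a fixed enumeration of $G$, orders the nodes near any given node in a translation-invariant way. Whenever we choose among nearby nodes, we use this order.

A structure may also include a $1$-Lipschitz function $h \colon G \to \Z$, up to an additive constant. We record the differences of $h$ along edges of the Cayley graph and require that they sum to zero around each defining relator. This is a local condition because $G$ is finitely presented (compare \cite{Co}).

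Let $Z = \partial G$, with a visual metric $\varrho$ of parameter $a > 0$, rescaled to have diameter $1$. Balls in $Z$ are open and are written $B_Z(\zeta, t)$. For each $\zeta \in Z$ fix a geodesic ray $\omega_\zeta$ from $1_G$ to $\zeta$. We use four known facts.
\begin{enumerate}
\item[(B1)] $Z$ is doubling \cite{BS}. Thus for every $C$, the number of points of a $t$-separated set in a ball of radius $Ct$ is bounded independently of $t$.
\item[(B2)] $Z$ is linearly connected \cite{BK}. That is, there is $L \geq 1$ such that any $\xi, \zeta \in Z$ lie in a connected set of diameter at most $L \varrho(\xi, \zeta)$.
\item[(B3)] For every $C$ there is $C'$ such that $\varrho(\xi, \zeta) \leq C e^{-at}$ implies $d(\omega_\xi(t), \omega_\zeta(t)) \leq C'$, and such that $d(\omega_\xi(t), \omega_\zeta(s)) \leq C$ implies $\varrho(\xi, \zeta) \leq C' e^{-at}$.
\item[(B4)] Every $g \in G$ is within a uniformly bounded distance of $\omega_\zeta(|g|)$ for some $\zeta \in Z$.
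\end{enumerate}
The last two are standard consequences of thin triangles (see \cite[Chapter III.H]{BH}). One-endedness is needed for (B2). We also use Hall's theorem in its infinite form \cite{Ha}: a family of finite sets has distinct representatives provided that any $m$ of the sets together contain at least $m$ elements.

Finally, consider a sequence of steps, each of which is a \emph{push}, a \emph{pop}, or \emph{idle}. A finite sequence is \emph{balanced} if it has equally many pushes and pops and no prefix has more pops than pushes. A push at time $i$ is \emph{matched} with a pop at time $j > i$ if the sequence strictly between them is balanced. In that case we call $[i,j]$ an \emph{interval}. Every balanced sequence is a concatenation of idle steps and intervals.

\section{Scaffolds} \label{SEC SCAF}

In this section we arrange $G$ into layers. Each layer is a union of oriented trees, and it is obtained from the next layer by contracting finite subtrees.

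\begin{defn}
Let $1 \leq b \leq c$ be integers and set $K = c\,|B(c)|$. A \emph{$(b,c)$-scaffold} consists of a $1$-Lipschitz function $h \colon G \to \Z$, a set $V$ of nodes, maps $p, f, \lambda \colon V \to V$, a reflexive symmetric relation $\sim$ on $V$, and a subset $O \subseteq V$. Every element of $G$ is the position of at most $c$ nodes and is within distance $b$ of the position of some node.

We call $\lev(v) = h(\bar v)$ the \emph{level} of $v$, $pv$ its \emph{parent}, and $fv$ its \emph{first child}. The \emph{children} of $u$ are the nodes with parent $u$. A \emph{$\lambda$-path} is a sequence $v, \lambda v, \lambda^2 v, \ldots, \lambda^m v$. We require the following.
\begin{enumerate}
\item[(S1)] $pfv = v$, $\lev(pv) = \lev(v) - 1$, and $v \sim \lambda v$. Related nodes have the same level. The positions of $v$ and $pv$, and those of any two related nodes, are within distance $c$.
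\item[(S2)] $p \lambda v = pv$ if $v$ is not a first child, and $p \lambda f u = \lambda u$ for all $u$. Moreover $\lambda^i v \neq v$ for $1 \leq i \leq K$.
\item[(S3)] If $u \sim v \sim w$ then $pu \sim pw$.
\item[(S4)] If $d(\bar u, \bar v) \leq 2b+1$ then $p^i u \sim p^j v$ for some $i, j \leq c$.
\item[(S5)] Every node $u$ has a child $u^\circ$ such that every node related to $u^\circ$ is a child of $u$.
\item[(S6)] Every node has at least three children, and at least one child in $O$. No first child lies in $O$. If $\lambda w \in O$, then $w$ is not a first child and $w \notin O$. Every $\lambda$-path with $c$ nodes meets $O$.
\end{enumerate}
\end{defn}

These conditions are local, so the $(b,c)$-scaffolds form a subshift of finite type. By (S1), a node has at most $K$ children and is related to at most $K$ nodes. A \emph{row} is a connected component of the graph with edges $\{v, \lambda v\}$. The \emph{cone of height $m$} at $u$ is the set $\bigcup_{0 \leq i \leq m} p^{-i}(u)$.

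\begin{lem} \label{BASIC}
The following hold in every scaffold.
\begin{enumerate}
\item[\rm (i)] The map $\lambda$ has no cycles.
\item[\rm (ii)] A $\lambda$-path starting in $p^{-m}(u)$ stays in this set until it reaches $f^m u$, which it does if it is continued long enough. Its next node lies in $p^{-m}(\lambda u)$.
\item[\rm (iii)] For every $r \geq 1$, every cone of height $3r + 2c + 1$ contains all the nodes positioned in some ball of radius $r$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S3) and reflexivity, $p$ preserves $\sim$ and shortens chains. Hence
\begin{equation} \label{CHAIN}
v_0 \sim v_1 \sim \cdots \sim v_r \quad \Longrightarrow \quad p^r v_0 \sim p^r v_r .
\end{equation}

(i) By (S2), every $\lambda$-cycle has more than $K$ nodes. It therefore contains a first child, since otherwise all its nodes would have the same parent. So by (S2) its image under $p$ is again a $\lambda$-cycle. By \eqref{CHAIN}, some iterated image consists of pairwise related nodes, and thus has at most $K$ nodes. This is a contradiction.

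(ii) By (S2) and induction on $m$, the map $\lambda$ sends $p^{-m}(u) \setminus \{f^m u\}$ into $p^{-m}(u)$, and it sends $f^m u$ into $p^{-m}(\lambda u)$. Since $p^{-m}(u)$ is finite, the claim follows from (i).

(iii) Given $u$, set $w = f^{2r+2c}(u^\circ)$, and let $v$ be any node with $d(\bar v, \bar w) \leq r$. Choosing nodes near a geodesic from $\bar w$ to $\bar v$, we get nodes $w = v_0, v_1, \ldots, v_r = v$ whose consecutive positions are within distance $2b+1$. Their levels are within $r + c$ of $\lev(w)$. By (S4), their ancestors on level $\lev(w) - r - 2c$ form a chain of related nodes. By \eqref{CHAIN}, the ancestor of $v$ on level $\lev(w) - 2r - 2c$ is related to $u^\circ$, so it is a child of $u$. Finally, $\lev(v) - \lev(u) \leq 3r + 2c + 1$.
\end{proof}

By clause (ii), the children of the nodes of a row form a single row, and so do their parents. Thus every row belongs to a bi-infinite sequence of \emph{successive rows}. We index these by their levels, and we picture larger levels as lying further down.

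We now construct a scaffold. Let $T$ be a large integer, and set $\theta = e^{-aT}$ and $r_n = \theta^n$. Choose sets $Z_1 \subseteq Z_2 \subseteq \cdots$, where $Z_n$ is a maximal $r_n$-separated subset of $Z$. Fix $N$, and make $Z_N$ into a graph by joining points at distance at most $3 r_N$. By (B2),
\begin{equation} \label{LINK}
\text{any } x, y \in Z_N \text{ are joined by a path inside } B_Z(x, L\varrho(x,y) + r_N).
\end{equation}
The next lemma is a version of Christ's dyadic cubes \cite{Ch} in which the cubes are connected.

\begin{lem} \label{CELLS}
There are constants $D \geq 2$ and $\kappa > 0$ with the following property. For all large $T$ and all $N$, there are partitions $\mathcal{P}_n = \{Q_n(x) : x \in Z_n\}$ of $Z_N$ into connected sets, for $1 \leq n \leq N$, such that $\mathcal{P}_{n+1}$ refines $\mathcal{P}_n$ and
$$Z_N \cap B_Z(x, \kappa r_n) \subseteq Q_n(x) \subseteq B_Z(x, D r_n).$$
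\end{lem}

\begin{proof}
By (B1) there is $\chi$, independent of $T$ and $n$, such that $Z_n$ can be colored with $\chi$ colors so that points of the same color are at least $2(L+2) r_n$ apart. Set $D = 1 + 2\chi(L+2)$ and $\kappa = 1/(8L)$, and assume that $2D\theta \leq 1/4$.

Let $\mathcal{P}_N$ consist of singletons, and suppose that $\mathcal{P}_{n+1}$ has been defined. Call its members \emph{cells}. For $x \in Z_n$, let $Y_x$ be the union of the cells meeting the component of $x$ in $Z_N \cap B_Z(x, r_n/4)$. Define $Y'_x \supseteq Y_x$ in the same way, using the radius $(L+1) r_n$. Both sets are connected, and
$$Y_x \subseteq B_Z(x, r_n/2), \qquad Y'_x \subseteq B_Z(x, (L+2) r_n).$$
So the sets $Y_x$ are pairwise disjoint, as are the sets $Y'_x$ of any one color. By \eqref{LINK}, $Y_x$ contains $Z_N \cap B_Z(x, \kappa r_n)$, and the sets $Y'_x$ cover $Z_N$.

Assign the cells of $Y_x$ to $x$, and then perform one round for each color. In a round, for every $y$ of that color, assign the remaining cells of $Y'_y$ one at a time. Each is given to the owner of an adjacent cell of $Y'_y$ that is already assigned. This is possible because $Y'_y$ is connected and contains $Y_y$. Let $Q_n(x)$ be the union of the cells finally assigned to $x$. It is connected. A cell given to $x$ during a round lies in a set $Y'_y$ which contained a cell of $x$ before that round. So each round increases the radius about $x$ by less than $2(L+2) r_n$, and the lemma follows.
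\end{proof}

\begin{prop} \label{EXIST}
There are $b$ and $c$ such that $G$ carries a $(b,c)$-scaffold.
\end{prop}

\begin{proof}
We first build a finite model. Working from $n = N$ to $n = 1$, choose a spanning tree of $Z_N$ in which every set $Q_n(x)$ spans a subtree. Orient this tree towards a point $z_0 \in Z_1$.

The nodes are the pairs $(n,x)$ with $1 \leq n \leq N$ and $x \in Z_n$. We identify $(n,x)$ with $Q_n(x)$ and call $x$ its \emph{center}. Its position is $\omega_x(nT)$, and we put $h(g) = \lfloor |g|/T \rfloor$. The parent of a node is the member of the preceding partition containing it. If $z_0 \notin Q_n(x)$, then exactly one edge of the tree leaves $Q_n(x)$. Let $\lambda(n,x)$ be the member of $\mathcal{P}_n$ containing the head of this edge, and let $f(n,x)$ be the member of $\mathcal{P}_{n+1}$ containing its tail. Set $A = 4D$, and declare $(n,x) \sim (n,y)$ if $\varrho(x,y) \leq A r_n$.

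We check the axioms wherever the nodes that they mention are defined. Condition (S2) is clear. We have $v \sim \lambda v$ because $2D + 3 \leq A$. Condition (S3) holds because $2A\theta + 2D \leq A$. If $A\theta < \kappa$, then (S5) holds with $(n,x)^\circ = (n+1, x)$.

For (S6), let $\Delta$ bound the number of points of $Z_n$ in a ball of radius $2A r_n$. By (B1), we may take $\Delta$ independent of $T$. Every node has at most $\Delta$ preimages under $\lambda$. Call a node \emph{fresh} if it is neither a first child nor the $\lambda$-image of a first child. Let $O$ consist of the fresh nodes $v$ for which the $\lambda$-path from $v$ to $fpv$ has an even number of edges. Then no first child lies in $O$, and if $\lambda w \in O$ then $w$ is neither a first child nor in $O$.

Call $v$ \emph{good} if $v$ and $\lambda v$ are both fresh. In that case they have the same parent, and one of them lies in $O$. Among the children of a node, at most $\Delta + 1$ are not fresh, and hence at most $(\Delta+1)^2$ are not good. Since $Z$ is connected, the number of points of $Z_{n+1}$ in $B_Z(x, \kappa r_n)$ tends to infinity with $T$, uniformly in $n$ and $x$. So for large $T$, every node has at least three children and has a good child.

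Now consider a $\lambda$-path on level $n+1$ having more nodes than $Z_{n+1}$ can have points in a ball of radius $r_n$. Its centers must leave the ball of radius $r_n$ about the first center. Before doing so, the path visits at least $1/(A\theta)$ nodes, and these have at most $\Delta$ different parents. If $1/(A\theta) > \Delta(\Delta+1)^2$, one of these nodes is good. We fix $T$ large enough for all of the above requirements. Then every $\lambda$-path longer than some constant meets $O$.

The remaining constants may depend on $T$, but they do not depend on $N$. By (B1) and (B3), each position is used boundedly often, and the distance bounds in (S1) hold. By (B3) and (B4), there is $b$ such that every $g$ with $T \leq |g| \leq NT$ is within distance $b$ of a node. Suppose that $d(\bar u, \bar v) \leq 2b+1$ and $\lev(u) = n$. Then the levels of $u$ and $v$ differ by a bounded amount, and their centers are within $C r_n$ of each other for some constant $C$. On any level $m$ below neither node and with $C r_n \leq r_m$, the centers of their ancestors are within $(2D+1) r_m \leq A r_m$. This gives (S4) for a suitable $c$.

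Finally, choose $\zeta$ with $\varrho(\zeta, z_0) \geq 1/2$, and set $g_N = \omega_\zeta(\lfloor N/2 \rfloor T)$. For fixed $r$ and large $N$, the nodes within distance $r$ of $g_N$ have levels near $N/2$, and by (B3) their centers are near $\zeta$. So all of the axioms hold on the ball of radius $r$ about $g_N$. Translate the models by $g_N^{-1}$ and pass to a limit along a subsequence.
\end{proof}

\section{A machine on the rows} \label{SEC MACH}

The machine has tape symbols $0, 1, 2$. Its state consists of a \emph{mode}, $\mU$ or $\mW$, and a direction. In each step it scans a cell, acts according to the table below, and then moves one cell in its new direction. The last column classifies the steps for later use.
$$\begin{array}{c|cc|ccc|c}
\text{step} & \text{mode} & \text{reads} & \text{writes} & \text{direction} & \text{new mode} & \text{type} \\ \hline
\alpha & \mU & 0 & 1 & \text{reversed} & \mU & \text{push} \\
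\beta & \mU & 1 \text{ or } 2 & \text{the same} & \text{reversed} & \mW & \text{idle} \\
\gamma & \mW & 1 & 0 & \text{kept} & \mU & \text{pop} \\
\delta & \mW & 0 & 2 & \text{kept} & \mU & \text{push} \\
\varepsilon & \mW & 2 & 0 & \text{reversed} & \mW & \text{pop}
\end{array}$$
This is a presentation of the SMART machine, and the first lemma below is the basic recursion of \cite{COT}. We include its short proof. Let $U_0$ and $W_0$ be empty words, and set
$$U_{k+1} = U_k \, \alpha \, U_k \, \beta \, W_k \, \gamma, \qquad W_{k+1} = \delta \, U_k \, \beta \, W_k \, \varepsilon \, W_k .$$
The words $U_k$ and $W_k$ are balanced and have a common length $\ell_k \geq k$, where $\ell_{k+1} = 3\ell_k + 3$. In describing a configuration, we number the cells so that the head is about to scan cell $1$ and its direction points away from cell $0$.

\begin{lem} \label{CROSS}
Suppose that cells $1, \ldots, k$ contain $0$. If the mode is $\mU$ and cell $0$ is non-zero, then the machine performs $U_k$. If the mode is $\mW$ and cell $k+1$ is non-zero, then it performs $W_k$. In both cases it is then about to scan cell $k+1$, and the state and the tape are as they were.
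\end{lem}

\begin{proof}
We use induction, the case $k = 0$ being trivial. Suppose that cells $1, \ldots, k+1$ contain $0$.

In mode $\mU$, the machine performs $U_k$ and writes $1$ in cell $k+1$ by $\alpha$. It crosses back by $U_k$, turns at cell $0$ by $\beta$, crosses again by $W_k$, and erases the $1$ by $\gamma$.

In mode $\mW$, it writes $2$ in cell $1$ by $\delta$ and crosses cells $2, \ldots, k+1$ by $U_k$. It turns at cell $k+2$ by $\beta$, crosses back by $W_k$, erases the $2$ by $\varepsilon$, and crosses once more by $W_k$.
\end{proof}

\begin{lem} \label{RUNS}
For every $k$ there is $N(k)$ such that the following hold for the run from any configuration.
\begin{enumerate}
\item[\rm (i)] Any $N(k)$ consecutive steps contain $U_k$.
\item[\rm (ii)] If a pop is preceded by $N(k)$ steps and is matched with none of them, then it is immediately followed by $\alpha U_k$, by $\delta U_k$, or by $\beta \delta U_k$.
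\end{enumerate}
\end{lem}

\begin{proof}
For a configuration, let $i$ be the number of consecutive zeros \emph{behind} the head, in cells $0, -1, \ldots$. Let $j$ be the number \emph{ahead}, in cells $1, 2, \ldots$. Call $n = i + j \leq \infty$ the \emph{size} of the configuration. Lemma \ref{CROSS} gives the following.
\begin{enumerate}
\item[$(*)$] In mode $\mW$ with $j > k$, the next steps are $\delta U_k$. In mode $\mU$ with $i > k$, they are $\alpha U_k$ or $\beta \delta U_k$.
\end{enumerate}

Divide the run into \emph{phases}, each ending with an unmatched pop, and consider a phase beginning in a configuration of size $n$. In mode $\mW$ with $j$ finite, the phase consists of $W_j$ and a pop. In mode $\mU$ with $i$ finite, the configuration is the one reached after the steps $U_i$ from the nearest non-zero cell behind the head. So if $n$ is finite, the phase consists of the rest of $U_n$, which is balanced, followed by $\beta W_n$ and a pop. In all other cases, $(*)$ or Lemma \ref{CROSS} applies for every $k$, and the phase never ends.

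Thus a phase of finite size $n$ has at most $2\ell_n + 2$ steps. The last step of a phase erases a cell bounding the original block of $n$ zeros. Afterwards, the machine is either in mode $\mU$ with at least $n+1$ zeros behind, or in mode $\mW$ with $n$ zeros ahead and at least one behind. So the sizes of successive phases increase strictly as long as they are finite. Consequently, all phases of size at most $k$ are over within $N_0 = (k+1)(2\ell_k + 2)$ steps. Also, by $(*)$, a finished phase of size greater than $k$ is followed by $\alpha U_k$, $\delta U_k$, or $\beta \delta U_k$. Set $N(k) = N_0 + \ell_{k+1}$. Starting the run $N(k)$ steps before the given pop proves (ii).

For (i), note that within $N_0$ steps we reach a configuration of size greater than $k$. If $(*)$ applies to it, we are done. In mode $\mW$ with $j \leq k$, the phase ends within $\ell_k + 1$ steps, and $U_k$ follows as above. In mode $\mU$ with $i \leq k$, the machine performs the part of $U_{k+1}$ after the prefix $U_i$, and this part contains $U_k$. In each case $U_k$ is completed within $\ell_{k+1}$ further steps.
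\end{proof}

We next show how a scaffold can store a stack. A push creates a region below each node of $O$, and a pop deletes the regions which contain no others.

\begin{defn}
Suppose that every row of a scaffold carries one of the operations idle, $\push(\sigma)$, or $\pop(\sigma)$, where $\sigma$ lies in a finite alphabet. A \emph{stack layer} gives every node $v$ a label $\mu(v)$, which is $\blank$, $\close$, or $\open(\sigma)$ for some $\sigma$. On pop rows it also gives two bits $\phi(v)$ and $\psi(v)$.

Define the \emph{inherited label} $\mu^-(v)$ to be $\mu(pv)$ if $v$ is a first child, and $\blank$ otherwise. We call $v$ \emph{marked}, \emph{opening}, or \emph{closing} when $\mu^-(v)$ is, respectively, not $\blank$, some $\open(\sigma)$, or $\close$. The rules are as follows.
\begin{enumerate}
\item[(L1)] On an idle row, $\mu = \mu^-$.
\item[(L2)] On a $\push(\sigma)$ row, $\mu(v) = \open(\sigma)$ if $v \in O$, $\mu(v) = \close$ if $\lambda v \in O$, and $\mu(v) = \mu^-(v)$ otherwise.
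\item[(L3)] On a $\pop(\sigma)$ row:
\begin{enumerate}
\item[(a)] $\phi(v) = 1$ if and only if some $w$ with $\lambda w = v$ is opening, or is unmarked with $\phi(w) = 1$;
\item[(b)] $\psi(v)$ equals $1 - \phi(v)$ if $v$ is opening, $0$ if $v$ is closing, and $\psi(\lambda v)$ if $v$ is unmarked, and in all cases $\phi(v)\psi(v) = 0$;
\item[(c)] if $v$ is opening and $\psi(v) = 1$, then $\mu^-(v) = \open(\sigma)$ and $\mu(v) = \blank$;
\item[(d)] if $v$ is closing and $\psi(\lambda v) = 1$, then $\mu(v) = \blank$;
\item[(e)] all other nodes have $\mu(v) = \mu^-(v)$.
\end{enumerate}
\end{enumerate}
\end{defn}

These rules are local. By (S6), the cases in (L2) are exclusive and never overwrite an inherited label. For successive rows $i < j$, we say that a labeling of row $j$ is \emph{carried from row $i$} if it equals $\mu(x)$ at $f^{j-i} x$ for every $x$ on row $i$, and is $\blank$ elsewhere.

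\begin{lem} \label{STACK}
Consider a stack layer on a sequence of successive rows. Suppose that $\push(\sigma)$ on row $i$ is matched with $\pop(\sigma')$ on row $j$. Then:
\begin{enumerate}
\item[\rm (i)] $\sigma = \sigma'$;
\item[\rm (ii)] $\mu^-$ on row $j$ is carried from row $i$, and $\mu$ on row $j$ is carried from row $i-1$;
\item[\rm (iii)] if $x$ is on row $i$ and $\mu(x) \neq \blank$, then $f^m x$ is marked for $1 \leq m \leq j - i$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j - i$. The rows strictly between $i$ and $j$ form a concatenation of idle rows and shorter intervals. So the inductive hypothesis gives (iii) and the first half of (ii).

For $x$ on row $i$, write $F(x) = p^{-(j-i)}(x)$ and $\hat x = f^{j-i} x$. Only $\hat x$ can be marked in $F(x)$, and Lemma \ref{BASIC}(ii) describes how $\lambda$-paths pass through these sets. We must show that the pop erases the labels created on row $i$ and no others.

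Let $x \in O$. The only nodes outside $F(x)$ which $\lambda$ maps into $F(x)$ are the nodes $\hat y$ with $\lambda y = x$, and these are closing. Since $F(x)$ is a finite tree, rule (a) gives $\phi = 0$ on $F(x)$, by induction from the leaves. Then (b) gives $\psi = 1$ on $F(x)$. Rules (c) and (d) now show that $\sigma = \sigma'$ and that all the labels created on row $i$ are erased.

The other labels sit at nodes $\widehat{fu}$ with $u$ on row $i-1$. For any such $u$, follow $\lambda$ from a child of $u$ in $O$ to $fu$, and let $y$ be the last node of $O$ on the way. The nodes strictly between $y$ and $fu$ have $\mu = \blank$. So the $\lambda$-path from the opening node $\hat y$ to $\widehat{fu}$ has an unmarked interior. Hence $\phi(\widehat{fu}) = 1$ and $\psi(\widehat{fu}) = 0$. In particular, no older label $\open(\cdot)$ is erased.

Finally, suppose that $z = \widehat{fu'}$ is closing, and put $u = \lambda u'$. Then $\lambda z \in F(\lambda f u')$. Here $\lambda f u'$ is a child of $u$, and it is not in $O$ by (S6). Follow $\lambda$ from $\lambda z$, stopping at the first node which is marked or equals $\widehat{fu}$. The path cannot enter a set $F(y)$ with $y \in O$ without first meeting a closing node. So it stops at a closing node or at $\widehat{fu}$, and in both cases $\psi = 0$ there. By (b) we have $\psi(\lambda z) = 0$, so the label of $z$ is kept.
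\end{proof}

We now combine the machine with three stacks. A \emph{machine layer} labels each node with a state, a scanned symbol, and the symbol to be scanned next. The first two of these determine a step in the table. We require that $v$ and $\lambda v$ have the same label. We also require that the state and scanned symbol at $v$ be the new state and next symbol at $pv$. In addition there are three stack layers.
\begin{itemize}
\item When the head moves right, the \emph{left stack} pushes the symbol written and the \emph{right stack} pops the next symbol. When the head moves left, their roles are exchanged.
\item The \emph{control stack} has a one-letter alphabet, and its operation is given by the last column of the table.
\end{itemize}

\begin{prop} \label{MACHINE}
Every scaffold carries a machine layer. In every machine layer, the steps on the successive rows from any given row downwards form a run of the machine.
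\end{prop}

\begin{proof}
We begin with the second statement. The labels determine the motion of the head. Let the initial content of a cell be the symbol scanned on the first visit to it, or $0$ if it is never visited. Suppose that the head leaves a cell to the right and later returns to it for the first time. Then the corresponding push and pop on the left stack are matched. By Lemma \ref{STACK}(i), the symbol scanned on return is the symbol last written there. The other direction is symmetric, so the labels form a run.

For the first statement, fix any run and any $m \in \Z$. Write the steps of the run on levels $m, m+1, \ldots$, and let all three stacks be $\blank$ on level $m-1$. Define the labels level by level, using (L1) and (L2) on idle and push rows. At an unmatched pop no node is marked, and we take $\phi = \psi = 0$.

At a matched pop, put $\phi(v) = 1$ exactly when some $\lambda$-path with at least one edge and with unmarked interior leads from an opening node to $v$. Put $\psi = 1$ exactly on the sets $F(x)$ with $x \in O$, in the notation of the previous proof. As shown there, $\phi$ vanishes on these sets, they are entered only from closing nodes, and $\phi = 1$ at every other opening node. Matched operations carry equal symbols because we started from a run. So (L3) can be satisfied.

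Thus all the rules hold below level $m$. Let $m \to -\infty$ and pass to a limit along a subsequence.
\end{proof}

\section{Space-filling paths} \label{SEC PATH}

Fix $b$ and $c$ as in Proposition \ref{EXIST}, and consider any $(b,c)$-scaffold with any machine layer. From now on, the terms push, pop, interval and marked, and the label $\mu$, refer to the control stack. All the constants below are independent of the scaffold and of the layer. Define
$$\tau(v) = \begin{cases} \lambda v & \text{if } v \text{ is an unmarked node on a pop row}, \\ pv & \text{otherwise}. \end{cases}$$
Since $p$ decreases levels and $\lambda$ has no cycles, the edges $\{v, \tau v\}$ form a forest of bounded degree. The \emph{branches} of $u$ are its preimages under $\tau$. The \emph{subtree} of $u$ is the set of nodes $v$ with $\tau^i v = u$ for some $i \geq 0$.

\begin{lem} \label{SUBTREE}
Let $k \geq 1$. Suppose that the steps on the rows strictly below a node $v$ begin with $y \, U_k$, where $y$ is a possibly empty word containing no pop. Then the subtree of $v$ contains a cone of height $k$.
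\end{lem}

\begin{proof}
First let $[i,j]$ be an interval and let $x \in O$ lie on row $i$. We claim that the subtree of $x$ contains the cone of height $j - i$ at $x$. For $1 \leq m \leq j - i$, the node $f^m x$ is marked by Lemma \ref{STACK}(iii). So by Lemma \ref{BASIC}(ii), the $\tau$-orbit of any node of $p^{-m}(x)$ stays in this set until it moves up into $p^{-(m-1)}(x)$. The claim follows by induction on $m$.

On a row which is not a pop row, every node is a branch of its parent. So the subtree of $v$ meets the row just before $U_k$. The word $U_k$ is the concatenation of the intervals $\alpha \, U_s \, \beta \, W_s \, \gamma$ for $s = 0, \ldots, k-1$. If the subtree of $v$ meets the row just before one of these intervals, then it contains a node of $O$ on the first row of that interval. By the claim, it then contains a cone reaching the last row. Repeating this, we obtain from the final interval a cone of height $2\ell_{k-1} + 2 \geq k$.
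\end{proof}

For every node $u$, choose two distinct children $u^+$ and $u^-$ other than $fu$. Order the branches of $u$ so that $u^+$ comes first and $u^-$ comes last whenever they are branches. The next lemma is the heart of the proof. It says that no long path in the forest is bare on either side.

\begin{lem} \label{SIDES}
For every $k \geq 1$ there is $m$ with the following property. Suppose that $v_0, \ldots, v_m$ are nodes with $\tau v_{s+1} = v_s$ for all $s < m$. Then for some $0 < s < m$, the node $u = v_s$ satisfies:
\begin{enumerate}
\item[\rm (i)] $u^+$ and $u^-$ are branches of $u$, and neither of them is $v_{s+1}$;
\item[\rm (ii)] the subtrees of $u^+$ and $u^-$ each contain a cone of height $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_1 = N(k+2)$ and $N_2 = cK^{N(k)} + 2$, and put $m = N_1 N_2$. Levels do not decrease along the path. So the path either meets more than $N_1$ rows or has $N_2$ consecutive nodes in one row.

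\underline{Case 1:} The path meets more than $N_1$ rows. By Proposition \ref{MACHINE} and Lemma \ref{RUNS}(i), these rows contain $U_{k+2}$. Hence they contain an interval $[i,j]$ carrying the word $\alpha \, U_{k+1} \, \beta \, W_{k+1} \, \gamma$. The first node of the path on the pop row $j$ is joined to its parent, so it is marked. By Lemma \ref{STACK}(ii) it equals $f^{j-i} x$ for some $x$ on row $i$ with $\mu(x) \neq \blank$. By Lemma \ref{STACK}(iii), the path then contains the consecutive nodes $x, fx, \ldots, f^{j-i} x$.

Let $u$ be the one among these which lies on the row just before the displayed step $\beta$. The path continues from $u$ to $fu$. Since $\beta$ is not a pop, (i) holds. The rows below $u^\pm$ begin with $W_{k+1}$, and hence with $\delta U_k$. So (ii) follows from Lemma \ref{SUBTREE}.

\underline{Case 2:} The path has $N_2$ consecutive nodes on some row $j$. Then row $j$ is a pop row, and it contains a $\lambda$-path of $N_2 - 1$ unmarked nodes. Suppose that this pop were matched with a push on a row $i \geq j - N(k)$. The image of the $\lambda$-path under $p^{j-i}$ would be a $\lambda$-path with more than $c$ nodes. By (S6), it would contain a node $x \in O$ other than its last node. By Lemma \ref{BASIC}(ii), the original $\lambda$-path would then contain the marked node $f^{j-i} x$, which is a contradiction.

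So Lemma \ref{RUNS}(ii) applies, and the rows below row $j$ begin with $\alpha U_k$, $\delta U_k$, or $\beta \delta U_k$. Let $u$ be any of the $N_2$ nodes other than the first and the last. The path continues from $u$ within row $j$, and row $j+1$ is not a pop row, so (i) holds. Again (ii) follows from Lemma \ref{SUBTREE}.
\end{proof}

Each node $v$ has two \emph{darts}: $v{\downarrow}$, which crosses the edge from $\tau v$ to $v$, and $v{\uparrow}$, which crosses it in the other direction. The \emph{depth-first tour} is the following map on darts.
\begin{itemize}
\item The dart $v{\downarrow}$ is followed by $w{\downarrow}$, where $w$ is the first branch of $v$. If $v$ has no branch, it is followed by $v{\uparrow}$.
\item The dart $v{\uparrow}$ is followed by $w{\downarrow}$, where $w$ is the next branch of $\tau v$ after $v$. If there is none, it is followed by $(\tau v){\uparrow}$.
\end{itemize}
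This map is a locally determined bijection, and its orbits are walks in the forest. If an orbit leads from $v{\downarrow}$ to $v{\uparrow}$, then by induction on the length of this segment, it includes both darts of every node in the subtree of $v$.

There are no finite orbits. Indeed, a closed walk in a forest crosses each of its edges in both directions. A finite orbit containing $v{\uparrow}$ would therefore contain $w{\uparrow}$ for every later branch $w$ of $\tau v$, and hence $(\tau v){\uparrow}$. It would then contain the infinitely many darts $(\tau^i v){\uparrow}$.

\begin{prop} \label{TOUR}
For every $k \geq 1$ there is $n$ such that any $n$ consecutive darts of the tour include both darts of every node in some cone of height $k$.
\end{prop}

\begin{proof}
The darts are distinct and the forest has bounded degree. So for large $n$, the walk visits all the nodes of a path $v_0, \ldots, v_m$ as in Lemma \ref{SIDES}. Let $u = v_s$ be the node given by that lemma.

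Suppose that the walk passes from $v_0$ to $v_m$. Then it contains $u{\downarrow}$ and, later, $v_{s+1}{\downarrow}$. Immediately after $u{\downarrow}$ it enters the subtree of $u^+$, and it must leave this subtree in order to reach $v_{s+1}$. So it includes all the darts of this subtree.

Otherwise the walk passes from $v_m$ to $v_0$. Then it contains $v_{s+1}{\uparrow}$ and, later, $u{\uparrow}$. Immediately before $u{\uparrow}$ it leaves the subtree of $u^-$, which it must have entered after $v_{s+1}{\uparrow}$. So it includes all the darts of that subtree.

In both cases, the subtree contains a cone of height $k$.
\end{proof}

It remains to turn the tour into a bijection of $G$. For this we use the selection argument from the proof of \cite[Theorem 3.3]{S}.

\begin{proof}[Proof of Theorem \ref{MAIN}]
A \emph{slot} is a pair $(e, s)$, where $e$ is a dart of a node $v$ and $s \in B(b)$. Its \emph{position} is $\bar v s$. Every element of $G$ is the position of at least one slot and of at most $M = 2c\,|B(b)|$ slots. Extend the tour to slots by running through $B(b)$ in a fixed order at each dart. This gives a locally determined bijection of the slots with no finite orbit, in which consecutive slots have positions a bounded distance apart.

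A \emph{selection} is a set of slots which contains exactly one slot at each position and at least one of any $2M$ consecutive slots. These are local conditions. Let $X$ be the subshift of finite type consisting of all $(b,c)$-scaffolds equipped with a machine layer and a selection.

We check that $X$ is non-empty. By Propositions \ref{EXIST} and \ref{MACHINE}, there is a scaffold with a machine layer. Cut each orbit of slots into blocks of $M$ consecutive slots. Any $m$ blocks contain $mM$ slots, and these occupy at least $m$ positions. By Hall's theorem, we can pick one slot from every block so that the chosen slots have distinct positions. Adding one slot at each unused position gives a selection.

For $x \in X$, let $R(x)$ be the position of the first selected slot after the selected slot at $1_G$. This depends only on a ball of fixed radius in $x$, so $R$ is continuous. The whole construction is translation-invariant. Hence, if we identify $G$ with the set of selected slots, then $R_x$ is the first return map of the tour to this set. This proves (i).

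For (ii), fix $r$ and put $k = 3(r+b) + 2c + 1$. A sufficiently long orbit segment of $R_x$ consists of all the selected slots in a long segment of the tour. By Proposition \ref{TOUR}, once its length exceeds a bound depending only on $k$, that segment of the tour contains all the slots of all the nodes in some cone of height $k$. By Lemma \ref{BASIC}(iii), this cone contains all the nodes positioned in some ball $g_0 B(r+b)$. The selected slot at any point of $g_0 B(r)$ belongs to one of these nodes. So the orbit segment contains $g_0 B(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CLASS}]
Clearly (iii) implies (ii), and (ii) implies (i) by fact (1) of the introduction. A group with finitely many ends is finite, virtually $\Z$, or one-ended \cite[Theorem I.8.32]{BH}. In the first two cases (iii) holds by fact (2). In the last case it holds by Theorem \ref{MAIN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GENERIC}]
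For $g \in G$, let $Y_g$ be the set of $x \in Y$ for which $1_G$ and $g$ lie in the same orbit of $R_x$. This set is open in $Y$. By the Baire category theorem, it suffices to show that it is dense.

Let $C \subseteq Y$ be open and non-empty, and fix $x \in Y$. By minimality and compactness, there is $r$ such that every ball of radius $r$ contains some $t$ with $t^{-1} x \in C$. By Theorem \ref{MAIN}(ii), some ball of radius $r + |g|$ lies in a single orbit of $R_x$. Choose such a $t$ in the concentric ball of radius $r$. Then $t$ and $tg$ lie in the same orbit, so $t^{-1} x \in C \cap Y_g$.
\end{proof}

Our proof uses the rules at nodes which a given path may never visit, since the stacks are checked along entire rows. Kari's tiles have the stronger property that a path fills space as soon as the rules hold along the path itself. This is the property which \cite{BB} uses in its applications to cellular automata.

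\begin{prob} \label{PROB LOCAL}
Is every one-ended hyperbolic group locally space-filling in the sense of \cite{BB}?
\end{prob}

Hyperbolicity enters the argument through the existence of a scaffold, and the contraction axiom (S3) is a form of negative curvature. Other groups will need a different source of finite regions.

\begin{prob}
Is every one-ended finitely presented group with solvable word problem finitary space-filling?
\end{prob}

\end{document}
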